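\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\proj}{pr}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Key relations preserved by a WNU]{A short proof of the characterization of key relations preserved by a weak near-unanimity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.\,Zhuk proved that, around each of its key tuples, a key relation preserved by a weak
near-unanimity function looks like a disjunction of one linear equation modulo a prime and
several equations in one variable. His proof relies on Rosenberg's classification of maximal
clones. We give a short proof that uses no outside results. The linear equation is obtained
from automorphisms of a core that move only two coordinates. The same method gives Zhuk's
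theorems on the pattern of a key relation and on the blocks of a key relation with full pattern.
\end{abstract}

\maketitle

\section{Introduction}

Every clone on a finite set is determined by its critical relations, which were studied by
Kearnes and Szendrei \cite{KS} for algebras with a parallelogram term. Zhuk \cite{Zhuk} isolated
a combinatorial property that all critical relations share, and called the relations with this
property key relations. On two elements they are the disjunctions of linear equations, a fact
used recently in \cite{DZ}. On larger sets no such description is known. The main theorem of
\cite{Zhuk} says that a local version of it survives if the relation is preserved by a weak
near-unanimity function (WNU).

This assumption is a natural one. A finite idempotent algebra satisfies a nontrivial Mal'tsev
condition exactly when it has a WNU term \cite{MM}, and critical relations of such algebras play
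an important part in Zhuk's proof of the CSP dichotomy \cite{ZhukCSP,ZhukSimple}. Willard
\cite{Willard} has related that part of the proof to centralizers and similarity. For the main
theorem of \cite{Zhuk} itself we know of no proof besides the original one.

The original proof first shows that a Latin hypercube preserved by a WNU is defined by a linear
equation over an abelian group. This step uses Rosenberg's classification of maximal clones
\cite{Ros} and the description of the functions preserving an $h$-universal relation. Then a
core of the relation is divided into key blocks, each block is turned into a finite field, and
separate computations treat the pattern, the relations with almost trivial pattern, and the
coordinates that do not occur in the linear equation.

We also pass to a core, but we replace these steps by two observations. The first concerns
endomorphisms of the core that act on one coordinate only. If a coordinate admits a nontrivial
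one, then it contributes an equation in one variable and can be set aside
(Lemma~\ref{Loose}). If it does not, then the automorphisms built from the WNU cannot detect a
change of their parameters in this coordinate (Lemma~\ref{Rigid}). This alternative determines
the pattern and accounts for all equations in one variable. The second observation is that the
WNU gives an explicit formula for permutations $s_i$ such that applying $s_i$ to the $i$-th
coordinate and $s_j^{-1}$ to the $j$-th is an automorphism (Lemma~\ref{Shifts}). The variables
of the linear equation are the exponents of these permutations. Thus the main theorem needs
only a cyclic group, and no group axioms have to be checked.

Several ingredients are not new. Cores and Lemmas~\ref{Core} and~\ref{Rectangle} come from
\cite[Lemmas 7.1--7.3, 7.5, 7.10]{Zhuk}, and the iteration in Lemma~\ref{Iterate} is standard
(see \cite{MM} and \cite[Lemma 5.5]{Zhuk}). The choice of a threshold in Lemma~\ref{Cube}
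follows \cite[Lemma 8.1]{Zhuk}, and the property (\ref{Absorb}) used there is a form of
absorption in the sense of \cite{BK}. Section~\ref{FullSection} keeps the plan of
\cite[Section 9]{Zhuk}, which is to describe a block of the core and then pull the description
back. The commutator argument in that section is the familiar one for autotopies of Latin
squares. Everything we use is proved below. Statement numbers for \cite{Zhuk} refer to its arXiv
version.

Sections 2 and 3 contain the definitions and the statements of the results, and Section 4
contains notation and two elementary lemmas. In Section 5 we study a core and determine its
pattern. The proof of the main theorem is completed in Section 6. Section 7, which is not
needed for the main theorem, describes the blocks of a relation with full pattern.

\section{Key relations}

\subsection{Main definitions}

We consider relations $\rho\subseteq A_1\times\dots\times A_n$, where the sets $A_i$ are finite.
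The setting of \cite{Zhuk} is the case $A_1=\dots=A_n$. We write $\gamma(i)$ for the $i$-th
entry of a tuple $\gamma$, and $\gamma[i\to u]$ for the result of replacing this entry by $u$.
A relation is \emph{essential} if it is not a conjunction of relations of smaller arity. We use
only that an essential relation depends on each of its variables.

A \emph{vector-function} is a tuple $\Psi=(\Psi^{(1)},\dots,\Psi^{(n)})$ of unary maps, applied
to tuples coordinatewise. It is a \emph{homomorphism} from $\rho$ to an $n$-ary relation
$\sigma$ if $\Psi(\rho)\subseteq\sigma$. An \emph{endomorphism} of $\rho$ is a homomorphism from
$\rho$ to itself, and an \emph{automorphism} is an endomorphism whose components are bijections.
By finiteness the automorphisms form a group.

A tuple $\alpha\notin\rho$ is a \emph{key tuple} if every tuple outside $\rho$ is sent to
$\alpha$ by some endomorphism of $\rho$. A relation that has a key tuple is a \emph{key
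relation}. Clearly, automorphisms send key tuples to key tuples.

A \emph{WNU} is a function $w$ of arity $m\ge2$ satisfying $w(x,\dots,x)=x$ and
\[
w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).
\]
We denote this common value by $x\circ y$. We say that $\rho$ is \emph{preserved by a WNU} if
each $A_i$ carries an $m$-ary WNU and $\rho$ is closed under their coordinatewise action. All
these functions, and their action on tuples, are denoted by $w$.

\subsection{Pattern and blocks}

For $i\ne j$, an \emph{$ij$-rectangle} is a quadruple of tuples
\[
\gamma,\quad \gamma[i\to u],\quad \gamma[j\to v],\quad \gamma[i\to u][j\to v],
\]
called its vertices. We write $i\sim j$, and call $i$ and $j$ \emph{related}, if $i=j$ or no
$ij$-rectangle has exactly three vertices in $\rho$. The relation $\sim$ is the \emph{pattern}
of $\rho$. It is \emph{trivial} if it is the equality relation, and \emph{full} if all
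coordinates are related.

Two tuples are \emph{$i$-neighbours} if they differ in the $i$-th entry and nowhere else, and
\emph{neighbours} if they are $i$-neighbours for some $i$. This turns every set of tuples into a
graph. Let $\widetilde\rho$ consist of the tuples of $\rho$ and the tuples that have an
$i$-neighbour in $\rho$ for every $i$. The connected components of $\widetilde\rho$ are the
\emph{blocks} of $\rho$. A block is \emph{trivial} if it is contained in $\rho$.

\section{Main results}

The following three statements are Theorems 3.1, 3.2 and 3.11 of \cite{Zhuk}. The second is the
main theorem.

\begin{thm}\label{PatternThm}
Suppose an essential key relation is preserved by a WNU. Then its pattern is an equivalence
relation with at most one class of size greater than one.
\end{thm}

Hence, after renumbering the coordinates, the assumption on the pattern in the next theorem
always holds.

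\begin{thm}\label{MainThm}
Suppose $\rho$ is an $n$-ary essential key relation preserved by a WNU, the classes of its
pattern are $\{1,\dots,r\},\{r+1\},\dots,\{n\}$ with $r\ge1$, and $\alpha=(a_1,\dots,a_n)$ is
any key tuple. Then we can find a set $\boldsymbol B=B_1\times\dots\times B_n$ containing
$\alpha$, a prime $p$, and bijections $\phi_i\colon B_i\to\Z_p$ for $i\le r$, such that
\begin{enumerate}
\item $B_i=\{a_i,b_i\}$ with $b_i\ne a_i$ for each $i>r$;
\item a tuple $(x_1,\dots,x_n)\in\boldsymbol B$ lies in $\rho$ if and only if
\[
(\phi_1(x_1)+\dots+\phi_r(x_r)=0)\vee(x_{r+1}=b_{r+1})\vee\dots\vee(x_n=b_n);
\]
\item all tuples of $\boldsymbol B\setminus\rho$ are key tuples for $\rho$.
\end{enumerate}
\end{thm}

\begin{thm}\label{FullThm}
Suppose $\rho$ is an essential key relation of arity $n\ge3$ that has full pattern and is
preserved by a WNU. Then each block $\boldsymbol B$ of $\rho$ is a product
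$B_1\times\dots\times B_n$. If $\boldsymbol B$ is nontrivial, then there are an abelian group
$H$ of prime power order and surjections $\phi_i\colon B_i\to H$ with
\[
\rho\cap\boldsymbol B=\{(x_1,\dots,x_n)\in\boldsymbol B\mid \phi_1(x_1)+\dots+\phi_n(x_n)=0\}.
\]
\end{thm}

\section{Notation and auxiliary statements}

A \emph{box} is a set of the form $B_1\times\dots\times B_n$. For a set $I$ of coordinates, an
\emph{$I$-path} is a sequence of tuples in which consecutive terms are equal or are
$i$-neighbours for some $i\in I$. The \emph{$I$-components} of a relation are its connected
components with respect to $I$-paths. A vector-function $\Psi$ is \emph{supported on} $I$ if
$\Psi^{(k)}$ is the identity for all $k\notin I$. In a list of arguments, $\beta^t$ stands for
$t$ copies of $\beta$.

\begin{lem}\label{Box}
Suppose the coordinates in $I$ are pairwise related in the pattern of $\rho$. Then every
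$I$-component $X$ of $\rho$ is a box.
\end{lem}

\begin{proof}
Fix $i\in I$ and $u\in\proj_iX$. It is enough to show that $\gamma[i\to u]\in X$ for all
$\gamma\in X$. This holds for at least one $\gamma$, and it passes from $\gamma$ to any
$j$-neighbour of $\gamma$ in $X$ with $j\in I$: trivially if $j=i$, and by $i\sim j$ otherwise.
\end{proof}

A WNU is \emph{special} if $x\circ(x\circ y)=x\circ y$.

\begin{lem}\label{Iterate}
Suppose $\rho$ is preserved by a WNU of arity $m$. Then it is preserved by a WNU of arity $m^k$
for every $k\ge1$, and by a special WNU.
\end{lem}

\begin{proof}
Put $w_1=w$ and $w_{k+1}=w(w_k(\dots),\dots,w_k(\dots))$, with $m$ disjoint lists of variables.
Then $w_k$ is a WNU preserving $\rho$, and $y\mapsto w_k(x,\dots,x,y)$ is the $k$-th iterate of
$y\mapsto x\circ y$. For $k=(\max_i|A_i|)!$ all these iterates are idempotent maps.
\end{proof}

\section{A core of a key relation}

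From now on $\rho\subseteq A_1\times\dots\times A_n$ is an essential key relation preserved by a
WNU, and $\alpha=(a_1,\dots,a_n)$ is a fixed key tuple.

\subsection{Main properties}

Among the endomorphisms of $\rho$ that fix $\alpha$, choose one, $E$, with the smallest image.
Passing to a power, we may assume that $E$ is idempotent. Let
$\boldsymbol C=C_1\times\dots\times C_n$ be the image of $E$. The relation
$\sigma=\rho\cap\boldsymbol C=E(\rho)$, considered on the sets $C_1,\dots,C_n$, is a \emph{core}
of $\rho$.

\begin{lem}\label{Core}
The core has the following properties.
\begin{enumerate}
\item Every tuple outside $\rho$ is sent to $\alpha$ by a homomorphism from $\rho$ to $\sigma$.
The tuple $\alpha$ is a key tuple for $\sigma$, and every key tuple for $\sigma$ is a key tuple
for $\rho$.
\item The patterns of $\sigma$ and $\rho$ coincide. Every key tuple $\kappa$ for $\sigma$ has an
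$i$-neighbour in $\sigma$ for each $i$. If $i\not\sim j$, then $\kappa$ is a vertex of an
$ij$-rectangle whose other three vertices lie in $\sigma$.
\item $\sigma$ is preserved by a special WNU.
\item An endomorphism of $\sigma$ either is an automorphism or sends all key tuples for $\sigma$
into $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Send the tuple to $\alpha$ by an endomorphism of $\rho$ and then apply $E$. Restricting such
homomorphisms to $\boldsymbol C$ shows that $\alpha$ is a key tuple for $\sigma$. If $\kappa$ is
another one, an endomorphism of $\sigma$ sends $\alpha$ to $\kappa$. So every tuple outside
$\rho$ is also sent to $\kappa$ by a homomorphism from $\rho$ to $\sigma\subseteq\rho$.

(2) Since $\rho$ is essential, some tuple outside $\rho$ has an $i$-neighbour in $\rho$. If
$i\not\sim j$ for $\rho$, some tuple outside $\rho$ is a vertex of an $ij$-rectangle with three
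vertices in $\rho$. In both cases send this tuple to $\kappa$ by a homomorphism from $\rho$ to
$\sigma$. This gives the required neighbour and rectangle. Conversely, a rectangle in
$\boldsymbol C$ with exactly three vertices in $\sigma$ has exactly three vertices in $\rho$.

(3) The function $E(w(x_1,\dots,x_m))$ is a WNU on $\boldsymbol C$ preserving $\sigma$. Apply
Lemma~\ref{Iterate}.

(4) Suppose $\Psi(\kappa)\notin\sigma$ for an endomorphism $\Psi$ and a key tuple $\kappa$.
Choose endomorphisms $\Phi,\Phi'$ of $\sigma$ with $\Phi(\alpha)=\kappa$ and
$\Phi'(\Psi(\kappa))=\alpha$. Then $\Phi'\Psi\Phi E$ is an endomorphism of $\rho$ fixing
$\alpha$, so its image has at least $|\boldsymbol C|$ elements. Hence $\Psi$ is a bijection.
\end{proof}

Until Section~\ref{PullBack}, key tuples, endomorphisms and automorphisms are those of $\sigma$,
and $w$ is a special WNU of arity $m$ preserving $\sigma$. By a \emph{polynomial} we mean a
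vector-function
\[
z\mapsto w(\beta_1,\dots,\beta_t,z,\beta_{t+1},\dots,\beta_{m-1}),\qquad 0\le t<m,
\]
whose \emph{parameters} $\beta_1,\dots,\beta_{m-1}$ lie in $\sigma$. Every polynomial is an
endomorphism.

\begin{lem}\label{Rectangle}
Suppose $i\sim j$, $i\ne j$, $\kappa$ is a key tuple, and $\beta=\kappa[i\to u]$ and
$\gamma=\kappa[j\to v]$ lie in $\sigma$. Then
\begin{enumerate}
\item $\kappa'=\kappa[i\to u][j\to v]$ is a key tuple;
\item some polynomial with all parameters in $\{\beta,\gamma\}$ is an automorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $i\sim j$, we have $\kappa'\notin\sigma$, so $\Phi(\kappa')=\kappa$ for some
endomorphism $\Phi$. The image of our rectangle has the vertices
$\Phi(\beta),\Phi(\gamma)\in\sigma$ and $\Phi(\kappa')\notin\sigma$. Hence
$\Phi(\kappa)\notin\sigma$. So $\Phi$ is an automorphism, and $\kappa'=\Phi^{-1}(\kappa)$ is a
key tuple.

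(2) Put $\Psi_t(z)=w(\beta^t,z,\gamma^{m-1-t})$. Then $\Psi_0(\gamma)=\gamma$,
$\Psi_t(\beta)=\Psi_{t+1}(\gamma)$ and $\Psi_{m-1}(\beta)=\beta$. If no $\Psi_t$ is an
automorphism, then all $\Psi_t(\kappa)$ lie in $\sigma$, and the paths
$\Psi_t(\gamma),\Psi_t(\kappa),\Psi_t(\beta)$ combine into an $\{i,j\}$-path from $\gamma$ to
$\beta$ in $\sigma$. By Lemma~\ref{Box} this gives $\kappa\in\sigma$, a contradiction.
\end{proof}

\subsection{Loose coordinates}

We call a coordinate $k$ \emph{loose} if some endomorphism other than the identity is supported
on $\{k\}$. From now on $I$ denotes the set of coordinates that are not loose.

\begin{lem}\label{Loose}
Suppose $k$ is loose. Then there is $b_k\ne a_k$ such that $\gamma[k\to b_k]\in\sigma$ whenever
$\gamma(k)=a_k$ and $\gamma$ is a key tuple or a tuple of $\sigma$. Moreover, $k$ is related to
no other coordinate.
\end{lem}

\begin{proof}
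Let $\Psi$ be an endomorphism supported on $\{k\}$ with $\Psi^{(k)}(u)=b_k\ne u$. Let $\Psi'$
replace $u$ by $b_k$ in the $k$-th coordinate and change nothing else. On each tuple $\Psi'$
agrees with $\Psi$ or with the identity, so it is an endomorphism. It is not injective, so it
sends all key tuples into $\sigma$. In particular it moves $\alpha$, whence $u=a_k$. This proves
the first claim. If $j\ne k$ and $\beta\in\sigma$ is a $j$-neighbour of $\alpha$, then the
rectangle $\alpha,\beta,\alpha[k\to b_k],\beta[k\to b_k]$ shows that $j\not\sim k$.
\end{proof}

\begin{lem}\label{Rigid}
Suppose a polynomial $\Psi$ is an automorphism, $k\in I$, and a parameter $\beta$ of $\Psi$ has
a $k$-neighbour $\beta'\in\sigma$. Then
\begin{enumerate}
\item replacing one occurrence of $\beta$ by $\beta'$ does not change $\Psi$;
\item the parameters of $\Psi$ do not all have the same $k$-th entry.
\end{enumerate}
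\end{lem}

\begin{proof}
Let $\Psi'$ be the new polynomial. The endomorphism $\Psi^{-1}\Psi'$ is supported on $\{k\}$, so
it is the identity. This proves (1). If all parameters of $\Psi$ have $k$-th entry $u$, and
$v=\beta'(k)$, then the WNU identities give
$\Psi^{(k)}(u)=\Psi'^{(k)}(u)=u\circ v=\Psi^{(k)}(v)$. This is impossible, since $u\ne v$.
\end{proof}

\subsection{Pattern of a core}

\begin{lem}\label{PatternLem}
Suppose $i\sim j$, $i\ne j$, and $i\not\sim k$. Then $k$ is loose.
\end{lem}

\begin{proof}
By Lemma~\ref{Core}(2), every key tuple has an $i$-neighbour in $\sigma$ that itself has a
$k$-neighbour in $\sigma$. Let $\beta$ be such an $i$-neighbour of $\alpha$. By
Lemma~\ref{Rectangle}(1), some $j$-neighbour $\kappa$ of $\beta$ is a key tuple. Let $\gamma$ be
such an $i$-neighbour of $\kappa$. Lemma~\ref{Rectangle}(2), applied to $\kappa$, gives a
polynomial automorphism with parameters in $\{\beta,\gamma\}$. Both $\beta$ and $\gamma$ have
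$k$-th entry $a_k$, and both have a $k$-neighbour in $\sigma$. By Lemma~\ref{Rigid}(2),
$k\notin I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PatternThm}]
If each of $i$ and $k$ is related to some coordinate other than itself, then $k$ is not loose by
Lemma~\ref{Loose}, so $i\sim k$ by Lemma~\ref{PatternLem}. Thus all such coordinates are
pairwise related.
\end{proof}

\section{Proof of the main theorem}

We first build the part of $\boldsymbol B$ in which the loose coordinates keep their values
$a_k$. Lemma~\ref{Loose} will then supply the rest.

\subsection{Key relations with trivial pattern}

For a set $S$ of coordinates, $\gamma[S\to\beta]$ denotes the tuple that agrees with $\beta$ on
$S$ and with $\gamma$ elsewhere.

\begin{lem}\label{Cube}
Suppose the pattern is trivial. Then there is $\beta\in\boldsymbol C$ such that
$\alpha[S\to\beta]\in\sigma$ for every nonempty $S\subseteq I$.
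\end{lem}

\begin{proof}
For $|I|\le1$ this follows from Lemma~\ref{Core}(2), so let $|I|\ge2$. The $i$-neighbours of
$\alpha$ in $\sigma$, for all $i\in I$, lie in one $I$-component $X$ of $\sigma$. Indeed, those
with the same $i$ are $i$-neighbours of each other, and different $i$ are linked by the
rectangles of Lemma~\ref{Core}(2). We claim that
\begin{equation}\label{Absorb}
\Psi(\alpha)\in\sigma\quad\text{for every polynomial $\Psi$ with parameters in $X$.}
\end{equation}
Otherwise $\Psi$ is an automorphism. By Lemma~\ref{Rigid}(1) we can move its parameters along
$I$-paths in $X$ until they are all equal. Since $|X|>1$, this contradicts Lemma~\ref{Rigid}(2).

Now we add the coordinates of $I$ one at a time, starting from $J=\varnothing$. Suppose
$J\subsetneq I$ and $\alpha_S=\alpha[S\to\beta]$ lies in $\sigma$ for every nonempty
$S\subseteq J$. Removing elements from $S$ one by one, we see that these tuples lie in $X$. Take
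$j\in I\setminus J$ and a $j$-neighbour $\gamma\in X$ of $\alpha$. Let $t$ be the largest number
with $w(\gamma^t,\alpha^{m-t})\notin\sigma$, so that $0\le t<m$, and put
\[
F(x,y)=w(\gamma^t,x,y^{m-1-t}),\qquad \alpha'=F(\alpha,\alpha),\qquad
\beta'=F(\gamma,\alpha_J).
\]
For all $S\subseteq J$ we have
\[
\alpha'[S\to\beta']=F(\alpha,\alpha_S),\qquad \alpha'[S\cup\{j\}\to\beta']=F(\gamma,\alpha_S).
\]
If $S\ne\varnothing$, the first tuple lies in $\sigma$ by (\ref{Absorb}), and the second because
$w$ preserves $\sigma$. If $S=\varnothing$, the choice of $t$ shows that the second lies in
$\sigma$ and $\alpha'$ does not. Choose an endomorphism $\Phi$ with $\Phi(\alpha')=\alpha$. Then
$\Phi(\beta')$ has the required property for $J\cup\{j\}$.
\end{proof}

\subsection{Key relations with at least three related coordinates}\label{LinearSection}

In this subsection the pattern is as in Theorem~\ref{MainThm}, with $r\ge3$. By
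Lemmas~\ref{Loose} and~\ref{PatternLem}, $I=\{1,\dots,r\}$.

An element $u\in C_k$ is \emph{neutral} if $u\circ z=z$ for all $z\in C_k$, and a tuple is
neutral if all its entries are. Since $w$ is special, $u$ is neutral as soon as
$z\mapsto u\circ z$ is a bijection. A tuple of $\sigma$ is \emph{regular} if for some $i\in I$
it is an $i$-neighbour of a key tuple. Automorphisms preserve regularity. By
Lemmas~\ref{Core}(2) and~\ref{Rectangle}(1), a regular tuple is an $i$-neighbour of a key tuple
for \emph{every} $i\in I$.

\begin{lem}\label{Neutral}
Key tuples and regular tuples are neutral. A neutral tuple of $\sigma$ has no $i$-neighbour in
$\sigma$ for any $i\in I$.
\end{lem}

\begin{proof}
Given a key tuple $\kappa$ and a coordinate $k$, choose distinct $i,j\in I\setminus\{k\}$. The
automorphism of Lemma~\ref{Rectangle}(2) has $k$-th component $z\mapsto\kappa(k)\circ z$, so
$\kappa(k)$ is neutral. Each entry of a regular tuple is an entry of a key tuple in the same
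coordinate. Finally, if $\beta\in\sigma$ is neutral, then the polynomial $z\mapsto\beta\circ z$
is the identity, and Lemma~\ref{Rigid}(2) applies to it.
\end{proof}

\begin{lem}\label{Move}
Suppose $\gamma$ is regular, $\beta\in\sigma$ is neutral, and they agree outside
$\{i,j\}\subseteq I$. Then $T(z)=w(\beta,\gamma^{m-2},z)$ is an automorphism supported on
$\{i,j\}$, and $T(\gamma)=\beta$. In particular, $\beta$ is regular.
\end{lem}

\begin{proof}
Since $\gamma$ is neutral, $T$ is supported on $\{i,j\}$ and
$T(\gamma)=\gamma\circ\beta=\beta$. Take $l\in I\setminus\{i,j\}$ and a key tuple $\kappa$ that
is an $l$-neighbour of $\gamma$. Then $T(\kappa)$ is an $l$-neighbour of $\beta$, so
$T(\kappa)\notin\sigma$ by Lemma~\ref{Neutral}. Hence $T$ is an automorphism.
\end{proof}

For permutations $s_i$ of $C_i$ ($i\in I$) and distinct $i,j\in I$, let $s_{ij}$ be the
vector-function supported on $\{i,j\}$ that acts as $s_i$ on the $i$-th coordinate and as
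$s_j^{-1}$ on the $j$-th. We call $s=(s_i)_{i\in I}$ a \emph{shift} if every $s_{ij}$ is an
automorphism.

\begin{lem}\label{Shifts}
Suppose $\delta=(d_1,\dots,d_n)$ has a regular $i$-neighbour $\delta_i=\delta[i\to c_i]$ for
every $i\in I$. Then the maps $s_i(z)=w(c_i,d_i^{\,m-2},z)$ form a shift, and $s_i(d_i)=c_i$.
\end{lem}

\begin{proof}
Let $i,j,l\in I$ be distinct. By Lemma~\ref{Move},
\[
T(z)=w(\delta_i,\delta_l^{m-2},z)\quad\text{and}\quad T'(z)=w(\delta_j,\delta_l^{m-2},z)
\]
are automorphisms supported on $\{i,l\}$ and $\{j,l\}$ respectively. We have $T^{(i)}=s_i$ and
$T'^{(j)}=s_j$, while $T^{(l)}$ and $T'^{(l)}$ both equal $z\mapsto w(d_l,c_l^{m-2},z)$. Hence
$s_{ij}=TT'^{-1}$. The equality $s_i(d_i)=c_i$ follows from $T(\delta_l)=\delta_i$.
\end{proof}

\begin{lem}\label{Prime}
There are a box $\boldsymbol Q=B_1\times\dots\times B_r\times\{a_{r+1}\}\times\dots\times\{a_n\}$
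with $\alpha\in\boldsymbol Q\subseteq\boldsymbol C$, a prime $p$, and bijections
$\phi_i\colon B_i\to\Z_p$, such that $\sigma\cap\boldsymbol Q$ is defined by
$\phi_1(x_1)+\dots+\phi_r(x_r)=0$ and all tuples of $\boldsymbol Q\setminus\sigma$ are key
tuples.
\end{lem}

\begin{proof}
Apply Lemma~\ref{Shifts} to $\delta=\alpha$. For $t=(t_1,\dots,t_r)\in\Z^r$ put
$|t|=t_1+\dots+t_r$ and
\[
\alpha_t=(s_1^{t_1}(a_1),\dots,s_r^{t_r}(a_r),a_{r+1},\dots,a_n),
\]
where the exponents denote powers of permutations. These tuples form a box $\boldsymbol P$. If
$|t|=|t'|$, then a product of automorphisms $s_{ij}$ sends $\alpha_t$ to $\alpha_{t'}$. So for
each $i\in I$, the tuple $\alpha_t$ lies in $\sigma$ if and only if
$\alpha[i\to s_i^{|t|}(a_i)]$ does. Since $\alpha[i\to s_i(a_i)]$ is regular,
Lemma~\ref{Neutral} shows that this happens exactly when $s_i^{|t|}(a_i)=s_i(a_i)$. Therefore
the orbit of $a_i$ under $s_i$ has the same length $q\ge2$ for all $i\in I$, and
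\[
\alpha_t\in\sigma\iff |t|\equiv1\pmod q.
\]

Next we show that every $\gamma\in\boldsymbol P\setminus\sigma$ is sent to $\alpha$ by an
automorphism, and so is a key tuple. Let $\Phi$ be an endomorphism with $\Phi(\gamma)=\alpha$,
and assume that it is not an automorphism. The set $Y=\{\alpha_t\mid |t|\in\{0,1\}\}$ consists
of $\sigma\cap\boldsymbol P$ and of key tuples, so $\Phi(Y)\subseteq\sigma$. Any two tuples of
$Y$ are joined by an $I$-path in $Y$, obtained by alternately raising and lowering one exponent.
Also, $Y$ contains a $1$-neighbour and a $2$-neighbour of $\gamma$ that lie in $\sigma$. Their
images are a $1$-neighbour and a $2$-neighbour of $\alpha$. So we have two distinct regular
tuples joined by an $I$-path in $\sigma$, contrary to Lemma~\ref{Neutral}.

Finally, write $q=pd$ with $p$ prime. The tuples $\alpha_t$ with
$t=(1+dy_1,dy_2,\dots,dy_r)$, where $y_1,\dots,y_r\in\Z_p$, form a box in $\boldsymbol P$. On
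this box $\sigma$ is defined by $y_1+\dots+y_r=0$, and the remaining tuples are key tuples. Send
one of them to $\alpha$ by an automorphism, and let $\boldsymbol Q$ be the image of the box.
\end{proof}

\subsection{Key relations with arbitrary pattern}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
If $r\ge2$, then $I=\{1,\dots,r\}$ by Lemmas~\ref{Loose} and~\ref{PatternLem}. In each of the
following cases we define a box $\boldsymbol Q\subseteq\boldsymbol C$ that contains $\alpha$,
has $k$-th factor $\{a_k\}$ for all $k\notin I$, and consists of key tuples and tuples of
$\sigma$.

If $r\ge3$, take $\boldsymbol Q$, $p$ and $\phi_i$ from Lemma~\ref{Prime}.

If $r=2$, choose $b_1,b_2$ with $\alpha[1\to b_1],\alpha[2\to b_2]\in\sigma$, and let the first
two factors of $\boldsymbol Q$ be $\{a_1,b_1\}$ and $\{a_2,b_2\}$. By Lemma~\ref{Rectangle}(1),
the other two tuples of $\boldsymbol Q$ are key tuples. So $\sigma\cap\boldsymbol Q$ is defined
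by $\phi_1(x_1)+\phi_2(x_2)=0$ in $\Z_2$, where $\phi_1(b_1)=\phi_2(a_2)=0$ and
$\phi_1(a_1)=\phi_2(b_2)=1$.

If $r=1$, take $\beta$ from Lemma~\ref{Cube}. For $i\in I$ put $b_i=\beta(i)$ and let the $i$-th
factor of $\boldsymbol Q$ be $\{a_i,b_i\}$. Then $b_i\ne a_i$ and
$\boldsymbol Q\setminus\sigma=\{\alpha\}$.

Now obtain $\boldsymbol B$ from $\boldsymbol Q$ by enlarging the $k$-th factor to $\{a_k,b_k\}$
for every loose $k$, with $b_k$ from Lemma~\ref{Loose}. Applying that lemma to one loose
coordinate at a time, we get $\boldsymbol B\setminus\boldsymbol Q\subseteq\sigma$. Since
$\rho\cap\boldsymbol B=\sigma\cap\boldsymbol B$, this proves (1) and (2) for $r\ge2$. For $r=1$
it shows that $\rho\cap\boldsymbol B$ is defined by $(x_1=b_1)\vee\dots\vee(x_n=b_n)$, and we
take $p=2$, $\phi_1(b_1)=0$, $\phi_1(a_1)=1$. In all cases
$\boldsymbol B\setminus\rho=\boldsymbol Q\setminus\sigma$ consists of key tuples for $\sigma$.
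By Lemma~\ref{Core}(1) they are key tuples for $\rho$, which proves (3).
\end{proof}

\section{Key relations with full pattern}\label{FullSection}

In this section $n\ge3$ and the pattern is full. So Section~\ref{LinearSection} applies, and no
coordinate is loose. Note that a homomorphism from $\rho$ to $\sigma$ sends $\widetilde\rho$
into $\widetilde\sigma$, and hence sends each block into a block. The same holds for
endomorphisms of $\sigma$.

\subsection{A block of a core}

\begin{lem}\label{Spread}
Suppose $\beta$ is regular and $\delta\in\widetilde\sigma$ is a neighbour of $\beta$. Then
$\delta\notin\sigma$, and all neighbours of $\delta$ in $\sigma$ are regular.
\end{lem}

\begin{proof}
Let $\beta=(b_1,\dots,b_n)$ and, say, $\delta=\beta[1\to u_1]$. By Lemma~\ref{Neutral},
$\delta\notin\sigma$ and $\beta$ is its only $1$-neighbour in $\sigma$. By symmetry it is enough
to consider a neighbour $\gamma=\delta[2\to u_2]\in\sigma$. Choose
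$\gamma'=\delta[3\to u_3]\in\sigma$ and put $c_i=u_i\circ b_i$ for $i\le3$. Since $\beta$ is
neutral and $w$ is special, $\sigma$ contains
\[
\gamma\circ\beta=(c_1,c_2,b_3,\dots),\quad
\gamma'\circ\beta=(c_1,b_2,c_3,\dots),\quad
\gamma'\circ(\gamma\circ\beta)=(c_1,c_2,c_3,\dots),
\]
where the dots stand for $b_4,\dots,b_n$. As $2\sim3$, we get $(c_1,b_2,b_3,\dots)\in\sigma$.
But $\beta$ has no neighbours in $\sigma$, so $c_1=b_1$, and then $c_2=b_2$. Hence the
polynomial $z\mapsto\gamma\circ z$ fixes all $3$-neighbours of $\beta$, one of which is a key
tuple. So this polynomial is an automorphism and $\gamma$ is neutral. By Lemma~\ref{Move},
$\gamma$ is regular.
\end{proof}

\begin{lem}\label{CoreBlock}
The block $\boldsymbol K$ of $\sigma$ containing $\alpha$ is a box. Its factors can be
identified with an abelian group $G$ of prime power order so that $\sigma\cap\boldsymbol K$ is
defined by $x_1+\dots+x_n=0$.
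\end{lem}

\begin{proof}
Let $s,s'$ be shifts and let $i,j,l$ be distinct. The commutator of $s_{ij}$ and $s'_{il}$ is
supported on $\{i\}$, so it is the identity. Thus $s_i$ and $s'_i$ commute, and the shifts form
an abelian group $\Gamma$ under componentwise composition.

Fix a neighbour $\beta=(b_1,\dots,b_n)\in\sigma$ of $\alpha$. Let $\boldsymbol K'$ be the
product of the orbits of $b_1,\dots,b_n$ under $\Gamma$. Suppose the entries of
$\gamma\in\boldsymbol K'$ are obtained from those of $\beta$ by $n$ shifts with product $s$.
Then for each $i$, an automorphism sends $\beta[i\to s_i(b_i)]$ to $\gamma$. Hence
$\gamma\in\sigma$ if and only if $s_i(b_i)=b_i$, and in this case $\gamma$ is regular. It
follows that all $b_i$ have the same stabilizer $\Gamma_0$. Identifying each orbit with
$G=\Gamma/\Gamma_0$, written additively, we see that $\sigma\cap\boldsymbol K'$ is defined by
$x_1+\dots+x_n=0$.

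In particular, $\boldsymbol K'$ is a connected subset of $\widetilde\sigma$. Let
$\delta\in\widetilde\sigma$ be an $i$-neighbour of a tuple of $\boldsymbol K'$. Then $\delta$
agrees outside the $i$-th coordinate with a regular tuple $\gamma\in\boldsymbol K'$. If
$\delta\ne\gamma$, Lemmas~\ref{Spread} and~\ref{Shifts} give a shift sending $\delta(i)$ to
$\gamma(i)$. So $\delta\in\boldsymbol K'$ in either case, and $\boldsymbol K'=\boldsymbol K$.

It remains to consider the order of $G$. Put $d=a_1+\dots+a_n\ne0$. Given $g\ne0$, send
$(g,0,\dots,0)$ to $\alpha$ by an endomorphism $\Phi$. It maps $\boldsymbol K$ into itself. The
maps $\psi_i(x)=\Phi^{(i)}(x)-\Phi^{(i)}(0)$ satisfy
$\psi_1(x)+\psi_2(y)+\psi_3(-x-y)=0$ for all $x,y\in G$. Setting $x=0$ and $y=0$ in turn, we get
$\psi_1(x)=\psi_2(x)=-\psi_3(-x)$, so $\psi_1$ is additive. Also $\psi_1(g)=d$, because
$\Phi(0,\dots,0)$ has sum $0$ and differs from $\alpha$ only in the first entry. Thus the order
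of $d$ divides the order of every nonzero element, and only one prime divides $|G|$.
\end{proof}

\subsection{Blocks of a key relation}\label{PullBack}

Let $\boldsymbol B$ be a nontrivial block of $\rho$, and put $B_i=\proj_i\boldsymbol B$. Let
$\mathcal F$ be the set of homomorphisms from $\rho$ to $\sigma$ that send $\boldsymbol B$ into
$\boldsymbol K=G^n$. Fix $\beta\in\rho\cap\boldsymbol B$, and for $u\in B_i$ and
$\delta\in B_1\times\dots\times B_n$ define
\[
\phi_i(u)=\bigl(\Phi^{(i)}(u)-\Phi^{(i)}(\beta(i))\bigr)_{\Phi\in\mathcal F}\in G^{\mathcal F},
\qquad S(\delta)=\sum_{i=1}^n\phi_i(\delta(i)).
\]
Then $S$ vanishes on $\rho\cap\boldsymbol B$. Let $H$ be the subgroup of $G^{\mathcal F}$
generated by $S(\boldsymbol B)$. Its order is a prime power. Following a path from $\beta$ in
$\boldsymbol B$, we see that $\phi_i(B_i)\subseteq H$.

Any WNU $w$ preserving $\rho$ also preserves $\widetilde\rho$. It preserves $\boldsymbol B$ as
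well, because $w(\boldsymbol B,\dots,\boldsymbol B)$ is connected and contains $\beta$.

\begin{lem}\label{Sum}
The relation $\rho$ is preserved by a WNU $w$ such that
\[
\phi_i(w(u_1,\dots,u_m))=\phi_i(u_1)+\dots+\phi_i(u_m)
\]
for all $i$ and all $u_1,\dots,u_m\in B_i$.
\end{lem}

\begin{proof}
Let $w$ be any WNU preserving $\rho$, of arity $m$. For $\delta\in\boldsymbol B$ and
$\beta_1,\dots,\beta_{m-1}\in\rho\cap\boldsymbol B$ consider
\[
D(\delta)=S(w(\beta_1,\dots,\delta,\dots,\beta_{m-1}))\in H.
\]
We claim that it depends only on $\delta$. For any $i$, we can make this expression zero by
changing only the $i$-th entry of $\delta$, so as to obtain a tuple of $\rho$. Subtracting the
two expressions, we see that $D(\delta)$ depends on the $\beta_t$ only through their $i$-th
entries. So $\beta_t$ may be replaced by any tuple of $\rho\cap\boldsymbol B$ that agrees with
it in some coordinate. Now, two neighbours in $\boldsymbol B\setminus\rho$ have a common
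neighbour in $\rho$. Hence $\beta_t$ is joined to $\beta$ by a sequence in
$\rho\cap\boldsymbol B$ whose consecutive terms differ in at most two of the $n\ge3$
coordinates. So all $\beta_t$ may be replaced by $\beta$, and then the position of $\delta$ is
irrelevant by the WNU identities. This proves the claim.

Every element of $B_i$ is the $i$-th entry of a tuple of $\rho\cap\boldsymbol B$. So for
$i$-neighbours $\delta,\delta'\in\boldsymbol B$ we have
\begin{equation}\label{Increment}
\phi_i(w(\dots,\delta(i),\dots))-\phi_i(w(\dots,\delta'(i),\dots))=D(\delta)-D(\delta'),
\end{equation}
in any position and for any choice of the other arguments in $B_i$. Let
$\delta\in\boldsymbol B\setminus\rho$ and $\delta'\in\rho$. Changing the $m$ arguments one at a
time from $\delta'(i)$ to $\delta(i)$ gives $S(\delta)=mD(\delta)$. For $\delta\in\rho$ both
sides are zero. Hence $H=mH$, so $m$ is coprime to $|H|$.

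Since $H$ does not depend on $w$, Lemma~\ref{Iterate} lets us choose $w$ with
$m\equiv1\pmod{|H|}$. Then $D=S$, and the right side of (\ref{Increment}) equals
$\phi_i(\delta(i))-\phi_i(\delta'(i))$. As $\boldsymbol B$ is connected, the function
$\phi_i(w(u_1,\dots,u_m))-\sum_t\phi_i(u_t)$ is constant on $B_i^m$. It vanishes when all $u_t$
equal $\beta(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FullThm}]
A trivial block is a connected component of $\rho$, so it is a box by Lemma~\ref{Box}. Let
$\boldsymbol B$ be nontrivial, and put $\phi=(\phi_1,\dots,\phi_n)$. The set
$L=\phi(\rho\cap\boldsymbol B)$ contains $0$, so by Lemma~\ref{Sum} it is a subgroup of $H^n$.
If $\delta\in\boldsymbol B\setminus\rho$ has an $i$-neighbour $\gamma\in\rho$ and a
$j$-neighbour $\gamma'\in\rho$, where $i\ne j$, then $\phi(\gamma')-\phi(\gamma)\in L$ has
$S(\delta)$ in the $i$-th place, $-S(\delta)$ in the $j$-th place, and zeros elsewhere.
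Therefore
\[
L=\{(h_1,\dots,h_n)\in H^n\mid h_1+\dots+h_n=0\}.
\]
In particular, each $\phi_i$ maps $B_i$ onto $H$.

Suppose $\gamma\in\rho\cap\boldsymbol B$, $u\in B_i$ and $\phi_i(u)=\phi_i(\gamma(i))$. We claim
that $\gamma[i\to u]\in\rho$. Otherwise some homomorphism $\Phi$ from $\rho$ to $\sigma$ sends
this tuple to $\alpha$, and so sends $\gamma$ to an $i$-neighbour of $\alpha$ in $\sigma$. This
neighbour lies in $\boldsymbol K$, so $\Phi\in\mathcal F$. But
$\Phi^{(i)}(u)\ne\Phi^{(i)}(\gamma(i))$, a contradiction.

Now let $\delta\in B_1\times\dots\times B_n$. If $S(\delta)=0$, then
$\phi(\delta)=\phi(\gamma)$ for some $\gamma\in\rho\cap\boldsymbol B$. Changing $\gamma$ into
$\delta$ one entry at a time and using the claim, we get $\delta\in\rho\cap\boldsymbol B$. If
$S(\delta)\ne0$, then for each $i$ we can make $S$ vanish by changing the $i$-th entry within
$B_i$. So $\delta$ has an $i$-neighbour in $\rho\cap\boldsymbol B$ for every $i$, and
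$\delta\in\boldsymbol B$. Thus $\boldsymbol B=B_1\times\dots\times B_n$, and
$\rho\cap\boldsymbol B$ is defined by $S=0$.
\end{proof}

\end{document}
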